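\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
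\newtheorem*{questione}{Question}
\numberwithin{equation}{section}

\title[Rokhlin towers and mean dimension zero]{Rokhlin towers and $\mathcal{Z}$-stability for minimal systems of mean dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the topological Rokhlin lemma fails for minimal, principal, amenable \'etale groupoids with compact unit space, already for towers of height two. Our example is the orbit equivalence relation of a minimal action of the lamplighter group. The action has zero topological entropy, hence mean dimension zero, and all of its ergodic measures except one are essentially free. Nevertheless it does not have the small boundary property, it embeds into no cubical shift, and the simple nuclear \cstar-algebra of its orbit relation is not $\CZ$-stable. Thus the Phillips--Toms conjecture does not extend to free minimal partial actions. In the positive direction, we verify the conjecture for all free minimal actions of residually finite amenable groups that have finite Rokhlin dimension. The conjecture for general free minimal actions is not settled here.
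\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Rokhlin towers are the standard means of transferring regularity from a dynamical system to its crossed product. Szab\'o, Wu and Zacharias~\cite{SWZ} asked when such a transfer is possible. They proved that free actions of infinite, finitely generated nilpotent groups on finite dimensional compact metrizable spaces have finite Rokhlin dimension, and deduced that the crossed products have finite nuclear dimension. For minimal actions, Glasner and Liu~\cite{GL} recently extended the last conclusion to all countably infinite amenable groups.

What remains is the case of infinite dimensional spaces, where regularity can fail~\cite{GK}. The Phillips--Toms conjecture predicts that mean dimension is the only obstruction: for a free minimal action of a countable amenable group, the radius of comparison should satisfy
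\[
\rc(\CC(X)\rtimes G)=\tfrac12\mdim(X,G).
\]
This was proved for $G=\IZ$ in~\cite{OAI}. Building on that paper and on~\cite{Niu22}, Elliott and Niu~\cite{EN} proved it for all actions with the uniform Rokhlin property and Cuntz comparison of open sets. Towers are equally central on the dynamical side. They underlie Lindenstrauss' theorems~\cite{Lin} that an infinite minimal $\IZ$-system of mean dimension zero has the small boundary property and embeds into a cubical shift, and also their extensions to other groups~\cite{Nar}. No free minimal action of an amenable group is known to fail the uniform Rokhlin property; see~\cite{Vac}. This motivates the following.

\begin{questione}
Do minimality, amenability and the absence of isotropy produce Rokhlin towers? If they do not, does mean dimension zero still force the associated \cstar-algebra to be regular?
\end{questione}

The three hypotheses are properties of the underlying \'etale groupoid, and the recent work on comparison does extend from group actions to ample groupoids~\cite{ET}. We show that at the level of groupoids both answers are negative. Let $s$ denote the standard involution in the lamplighter group (see~\ref{minimal}, \ref{entropy}, \ref{dormant}, \ref{etale} and~\ref{no towers}).

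\begin{thmintro}\label{thmA}
There is a minimal action of $G=(\IZ/2)\wr\IZ$ on a compact metrizable space $X$ with the following properties.
\begin{enumerate}
\item Its topological entropy is zero. In particular $\mdim(X,G)=0$.
\item There is an open principal subgroupoid $\CR\subset G\ltimes X$ with unit space $X$ and the same orbits as $G$. Thus the orbit relation is a minimal, principal, amenable \'etale groupoid.
\item The points with nontrivial stabilizer form a zero-dimensional set. This set is null for every ergodic invariant probability measure except one.
\item For every open set $U\subset X$ with $U\cap sU=\emptyset$, there is an essentially free, ergodic invariant probability measure $\mu$ with $\mu(U\cup sU)\leq 1/50$.
\item The action does not have the small boundary property, and it does not embed equivariantly into $([0,1]^m)^G$ for any $m$.
\end{enumerate}
\end{thmintro}

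Property (4) rules out the uniform Rokhlin property for $\CR$; see~\ref{groupoid URP}. The same mechanism obstructs regularity of the associated \cstar-algebras (see~\ref{perforation}).

\begin{thmintro}\label{thmB}
For the action in Theorem~\ref{thmA}, the \cstar-algebras $\Cst(\CR)$ and $\CC(X)\rtimes G$ are simple, separable, unital and nuclear, and their Cuntz semigroups are not almost unperforated. In particular they are not $\CZ$-stable and have infinite nuclear dimension.
\end{thmintro}

An open subgroupoid of $G\ltimes X$ containing the unit space is the groupoid of a partial action. So Theorem~\ref{thmB} disproves the Phillips--Toms formula for free minimal \emph{partial} actions on compact spaces. The global action of $G$ is not free, and \emph{we do not decide the conjecture for free global actions}. The example does show that a proof of it must use more than minimality, amenability and principality of the groupoid.

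Minimal actions of wreath products without Rokhlin towers were first found by Joseph~\cite{Jos}. His examples are odometers, and towers are missing because a group element fixes a set of positive measure. They have the small boundary property, and many such examples have $\CZ$-stable crossed products~\cite{GGGKN}. In Theorem~\ref{thmA}, by contrast, towers fail for essentially free measures, and the failure persists after all isotropy has been removed.

The idea of the proof is as follows. A finite group of lamps acts freely on a manifold of very large dimension, and by a Borsuk--Ulam argument every continuous function is constant on some orbit. Continuous functions therefore behave as though the lamps had a common fixed point. Obstructions of this kind were used for non-minimal $\IZ$-actions by Tsukamoto, Tsutaya and Yoshinaga~\cite{TTY}, by Shi~\cite{Shi}, and by Dranishnikov and Levin~\cite{DL}. The new difficulty is to fit these manifolds, at all scales, into one minimal system. We use general position to record the freeness of most lamps in a bounded number of coordinates, and let the remaining lamps fade out continuously. Minimality is arranged by a block construction in the manner of Lindenstrauss and Weiss~\cite{LW}. The passage from characteristic classes to perforation follows Villadsen~\cite{Vil} and Giol and Kerr~\cite{GK}.

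We complement the example by showing that the towers of~\cite{SWZ} are enough for the conjecture, with no assumption on the dimension of the space or on the box spaces of the group (see~\ref{PT}).

\begin{thmintro}\label{thmC}
Let $G$ be a countably infinite, residually finite, amenable group. Let $G\curvearrowright X$ be a free minimal action on a compact metrizable space with finite Rokhlin dimension. Then $\rc(\CC(X)\rtimes G)=\frac12\mdim(X,G)$, and $\CC(X)\rtimes G$ has finite nuclear dimension if and only if $\mdim(X,G)=0$.
\end{thmintro}

Section~\ref{sec:prelim} collects terminology and a Borsuk--Ulam lemma. We construct the action in Section~\ref{sec:construction} and describe its orbit relation in Section~\ref{sec:relation}. Section~\ref{sec:families} contains the key lemma, from which the rest of Theorems~\ref{thmA} and~\ref{thmB} is deduced in Section~\ref{sec:failure}. Section~\ref{sec:positive} proves Theorem~\ref{thmC} and is independent of the example.

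\section{Preliminaries}\label{sec:prelim}

\begin{nota}
We use the following conventions for an action of a countable amenable group $G$ on a compact metrizable space $X$.
\begin{itemize}
\item $M_G(X)$ is the set of invariant Borel probability measures.
\item For a finite set $D\subset G$, a nonempty finite set $S\subset G$ is $(D,\eps)$-invariant if $|DS\setminus S|\leq\eps|S|$.
\item An open tower $(V,S)$ consists of an open base $V\subset X$ and a finite shape $S\subset G$ such that the levels $gV$, $g\in S$, are pairwise disjoint. An open castle is a finite family of open towers all of whose levels are pairwise disjoint.
\item $u_g$ denotes the canonical unitary in $\CC(X)\rtimes G$, and $\precsim$ denotes Cuntz subequivalence.
\item For an open set $O$, we let $\varphi_O$ be any nonnegative continuous function with $\{\varphi_O>0\}=O$.
\end{itemize}
\end{nota}

\begin{defi}[see~\cite{LW,Niu22}]
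The action has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries are null for all $\mu\in M_G(X)$.

It has the \emph{uniform Rokhlin property} if for all $D$ and $\eps>0$ there is an open castle with $(D,\eps)$-invariant shapes whose complement has measure less than $\eps$ for all $\mu\in M_G(X)$.

It has \emph{Cuntz comparison of open sets} if there are $\kappa>0$ and $m$ such that $\varphi_O\precsim\varphi_{O'}^{\oplus m}$ in $\CC(X)\rtimes G$ whenever $O,O'$ are open and $\mu(O)<\kappa\mu(O')$ for all $\mu\in M_G(X)$.
\end{defi}

Recall that a Cuntz semigroup is almost unperforated if $(k+1)[a]\leq k[b]$ implies $[a]\leq[b]$. This holds for every $\CZ$-stable \cstar-algebra~\cite{Ror}. A simple, separable, unital, infinite dimensional nuclear \cstar-algebra is $\CZ$-stable if and only if it has finite nuclear dimension~\cite{Win,CETWW}.

Our only topological input is a Borsuk--Ulam theorem for products of spheres, of a well-known type (cf.~\cite{FH}). Let $P$ be a finite linearly ordered set and $E=(\IZ/2)^P$. The real characters of $E$ correspond to subsets of $P$. The \emph{leading index} of a nontrivial character is the largest element of its subset. Let $\chi_i$ be the character corresponding to $\{i\}$, and write $S(\cdot)$ for the unit sphere of an orthogonal representation.

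\begin{lemma}\label{BU}
Let $W=\bigoplus_{i\in P}W_i$, where $W_i$ is a finite sum of characters with leading index $i$. Then $E$ acts freely on the closed manifold
\[
M=\prod_{i\in P}S(\chi_i\oplus W_i),
\]
and $\dim M=\dim W$. For every subrepresentation $W'\subset W$, the top Stiefel--Whitney class of the bundle $M\times_EW'\to M/E$ is nonzero. In particular, every continuous equivariant map $M\to W'$ has a zero.
\end{lemma}

\begin{proof}
If $i$ is the smallest index at which $e\in E\setminus\{0\}$ is nonzero, then $e$ acts as $-1$ on $\chi_i\oplus W_i$. Hence the action is free. The coordinate projection $M\to W$ is equivariant and transverse to zero. Its zero set $\prod_iS(\chi_i)$ is a single orbit. So $M\times_EW$ has a transverse section with exactly one zero, and its top Stiefel--Whitney class is nonzero. By the Whitney sum formula, this class is a multiple of the top class of $M\times_EW'$.
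\end{proof}

\section{A minimal action of the lamplighter group}\label{sec:construction}

\begin{nota}
Let $L=\bigoplus_\IZ\IZ/2$, with standard generators $s_i$ (the \emph{lamps}) and shift $\sigma s_i=s_{i+1}$. For $J\subset\IZ$, let $L_J$ be the subgroup generated by the lamps in $J$. Until the end of Section~\ref{sec:failure}, $G$ is the set $\IZ\times L$ with the product
\[
(i,u)(a,h)=(i+a,\sigma^au+h).
\]
We identify $L$ with $\{0\}\times L$ and put $s=s_0$. We call $\gamma=(i,h)$ a \emph{site} at \emph{position} $i$. Note that
\begin{equation}\label{eq:flip}
s\gamma=(i,h+s_i)=\gamma s_i .
\end{equation}
Functions of sites are translated by $(g\xi)(\gamma)=\xi(\gamma g)$.
\end{nota}

We shall choose integers $1=\ell_0<\ell_1<\dots$ recursively. Given $\ell_n$, put
\[
I_n=\{0,\dots,\ell_n-1\},\qquad F_n=I_n\times L_{I_n},
\]
\begin{equation}\label{eq:constants}
r_n=n+4,\qquad N_n=100\cdot2^{n+1}\,r_n\,|F_n| .
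\end{equation}
The sets $F_n$ form a left F{\o}lner sequence. Indeed, for fixed $g\in G$, we have $g\gamma\in F_n$ whenever $\gamma\in F_n$ has position far enough from the ends of $I_n$.

\begin{defi}\label{blocks}
We define compact sets $\CB_n$ of \emph{$n$-blocks}. An $n$-block is a tuple $w=(\xi_0,\dots,\xi_n)$, where $\xi_j$ maps $F_n$ to the closed Euclidean unit ball of $\IR^{N_j}$. We use the supremum metric. The first condition on $w$ is:
\begin{enumerate}
\item[(B1)] There are $\lambda\in[0,1]$ and vectors $v_i\in\IR^{N_n}$ of norm $\lambda$, for $i\in I_n$, with $\xi_n(i,h)=(-1)^{h_i}v_i$.
\end{enumerate}
We call $\lambda$ the \emph{amplitude} of $w$. For $n=0$ there are no further conditions.

Let $n\geq1$. Assume inductively that $\CB_{n-1}$ contains exactly one block $z_{n-1}$ of amplitude zero, and that this block is not isolated. Choose a $\frac1n$-dense subset $\{p_1,\dots,p_{k_n}\}$ of $\CB_{n-1}$ consisting of blocks of positive amplitude. Choose $m_n$ with
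\begin{equation}\label{eq:sparse}
\frac{k_n+3}{m_n}\leq\frac{2^{-n}}{100},
\end{equation}
and put $\ell_n=m_n\ell_{n-1}$. The interval $I_n$ is divided into subintervals $a\ell_{n-1}+I_{n-1}$ for $0\leq a<m_n$. The $a$-th subinterval is called
\begin{itemize}
\item \emph{blank} if $a\in\{0,1,m_n-1\}$;
\item a \emph{marker} if $2\leq a\leq k_n+1$;
\item \emph{ordinary} otherwise.
\end{itemize}
For $h\in L_{I_n}$ vanishing on the $a$-th subinterval, define the subblock $w^{a,h}$ by
\[
w^{a,h}(\gamma)=(\xi_0,\dots,\xi_{n-1})\bigl(\gamma\cdot(a\ell_{n-1},h)\bigr),\qquad\gamma\in F_{n-1}.
\]
We require, for all such $h$:
\begin{enumerate}
\item[(B2)] $w^{a,h}=z_{n-1}$ if $a$ is blank, and $w^{a,h}=p_{a-1}$ if $a$ is a marker.
\item[(B3)] If $a$ is ordinary, then $w^{a,h}$ is an $(n-1)$-block of amplitude at most $\lambda$, and $w^{a,h}=w^{a,h+s_0}$.
\end{enumerate}
These conditions are closed. They determine a unique block $z_n$ of amplitude zero, and $z_n$ is not isolated because its last coordinate can be perturbed. This completes the recursion.
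\end{defi}

\begin{rem}\label{block facts}
By repeated subdivision, $I_n$ is divided into \emph{$j$-intervals} of length $\ell_j$ for each $j\leq n$. Call a position \emph{marked} if it lies in a marker interval of some level. By~\eqref{eq:sparse}, at most $\ell_n/100$ positions lie in a blank or marker interval of some level. We record three facts.
\begin{enumerate}
\item $\CB_n$ is invariant under the unmarked lamps. This follows by induction: such a lamp translates the subblocks over its own subinterval, permutes the other subblocks, and preserves amplitudes. In particular it fixes $z_n$.
\item The stabilizer of $z_n$ in $L_{I_n}$ is generated by the unmarked lamps. For suppose that $u_i\neq0$ for a marked position $i$, and consider the largest marker interval containing $i$. It carries a fixed block of positive amplitude, and by (B1) translation by $u$ changes the sign of its last coordinate at position $i$.
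\item Every $n$-block $w$ occurs in an $(n+1)$-block. Take amplitude $1$ and let every ordinary subblock be $w$.
\end{enumerate}
\end{rem}

\begin{defi}\label{space}
Let $\Theta=\varprojlim\IZ/\ell_n$. The \emph{$n$-intervals} of $\theta\in\Theta$ are the sets $a+I_n\subset\IZ$ with $a+\theta\equiv0$ modulo $\ell_n$. Each is blank, a marker or ordinary according to its place in the next larger interval. A position is \emph{marked} if it lies in some marker interval. An \emph{$n$-tile} is a set $J\times(h+L_J)\subset G$, where $J$ is an $n$-interval.

Let $X$ be the set of pairs $x=(\theta,\xi)$, with $\theta\in\Theta$ and $\xi=(\xi_n:G\to\IR^{N_n})_{n\geq0}$, for which there is an \emph{orientation} $c\in(\IZ/2)^\IZ$ with the following property. If $J=a+I_n$ is an $n$-interval and $h\in L$ agrees with $c$ on $J$, then
\[
F_n\ni\gamma\longmapsto(\xi_0,\dots,\xi_n)(\gamma\cdot(a,h))
\]
is an $n$-block. We say that the tile $F_n\cdot(a,h)$ \emph{carries} this block, and speak of the amplitude of the tile.

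Since the set of orientations is compact, $X$ is compact and metrizable in the product topology. The group acts by $g(\theta,\xi)=(\theta+b,g\xi)$ for $g=(b,k)$. An orientation for the translated point is $\sigma^{-b}(c+k)$.
\end{defi}

Every $n$-block $w$ has an \emph{extension}: a point $(\theta,\xi)\in X$ with $\theta\equiv0$ modulo $\ell_n$ and $(\xi_0,\dots,\xi_n)|_{F_n}=w$. To see this, apply~\ref{block facts}(3) repeatedly. Ordinary subintervals are never at an end, so the resulting nested tiles exhaust $G$.

Call $\theta$ \emph{exceptional} if its intervals containing $0$ do not exhaust $\IZ$. In that case there is a cut between two consecutive integers that no interval crosses. Each of the two $n$-intervals adjacent to the cut is the first or last subinterval of an $(n+1)$-interval. So all tiles over them carry $z_n$.

\begin{prop}\label{minimal}
The action $G\curvearrowright X$ is minimal.
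\end{prop}

\begin{proof}
Let $y=(\theta,\xi)\in X$, let $D\subset G$ be a finite set containing $1$, and let $j\geq0$. We claim that the pattern $(\xi_0,\dots,\xi_j)|_D$ occurs in some $n$-block $w$, with $1$ corresponding to a site whose position is congruent to $\theta$ modulo $\ell_j$.

If $\theta$ is not exceptional, then $D$ lies in a single tile and the claim is clear. Otherwise, for large $n$, we have $D\subset J\times L_J$, where $J$ is the union of the two $(n-1)$-intervals adjacent to the cut. All tiles over these intervals carry $z_{n-1}$. Up to translation, the same pattern appears over the first two subintervals of any $n$-block. This proves the claim.

By~\ref{block facts}(3) we can take $n$ as large as we like. Any $x\in X$ has an $(n+1)$-tile, and by (B2) it therefore has an $n$-tile carrying a block within $\frac1{n+1}$ of $w$. So the orbit of $x$ approximates $y$.
\end{proof}

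\begin{prop}\label{entropy}
The action has zero topological entropy and mean dimension zero.
\end{prop}

\begin{proof}
Fix $j$ and $\eps>0$. For $n\geq j$, let $b_n$ be the least number of $\eps$-balls covering the projection of $\CB_n$ to the coordinates $\xi_0,\dots,\xi_j$. If $n>j$, this projection of a block is determined by its ordinary subblocks, which come in equal pairs by (B3). Hence
\[
\frac{\log b_n}{|F_n|}\leq\frac12\cdot\frac{\log b_{n-1}}{|F_{n-1}|},
\]
and so $\log b_n/|F_n|\to0$.

Now fix $n$ and let $n'\to\infty$. There are $\ell_n$ possible partitions of $G$ into $n$-tiles. In each of them, the tiles contained in $F_{n'}$ cover all but a proportion $2\ell_n/\ell_{n'}$ of $F_{n'}$. Taking the orientation into account, each tile has at most $2^{\ell_n}b_n$ patterns at the given precision. Thus the entropy at this precision is at most $\log(2^{\ell_n}b_n)/|F_n|$, which tends to zero. Finally, finite entropy implies mean dimension zero~\cite{LW}.
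\end{proof}

\section{The orbit equivalence relation}\label{sec:relation}

For $x=(\theta,\xi)\in X$, put $\lambda_n(x)=\|\xi_n(1)\|$. This is the amplitude of the $n$-tile containing the identity. We call $x$ \emph{dormant} if $\lambda_n(x)=0$ for all large $n$. Put
\[
K=\{x\in X\mid\lambda_0(x)=1\}.
\]
By (B1), $s$ changes the sign of $\xi_n(1)$ for every $n$. So $K$ is compact and $s$-invariant, and $s$ has no fixed points in $K$.

\begin{prop}\label{dormant}
\begin{enumerate}
\item The dormant points form an invariant, zero-dimensional set, and $G$ acts freely on its complement.
\item The stabilizer of a dormant point is generated by its unmarked lamps.
\item Exactly one invariant probability measure $\nu$ is concentrated on the dormant points. It satisfies $\nu(K)\leq1/100$.
\end{enumerate}
\end{prop}

\begin{proof}
All points over an exceptional $\theta$ are dormant. Over any other $\theta$, two given sites lie in the same $n$-tile for large $n$. So dormancy is invariant, and in a dormant point every site lies in a tile carrying $z_n$ for all large $n$. The coordinates $\xi_j(\gamma)$ of dormant points therefore lie in fixed countable sets. This gives zero-dimensionality.

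Because of the factor $\Theta$, all stabilizers are contained in $L$. Let $x$ be non-dormant and $0\neq u\in L$. Choose $n$ with $\lambda_n(x)>0$ such that $u$ is supported in the $n$-interval containing $0$. Then $ux\neq x$ by (B1). This proves (1).

By~\ref{block facts}(2), a dormant point determines, and is determined by, $\theta$ and the restriction of its orientation $c$ to the marked positions. An element $u\in L$ replaces $c$ by $c+u$, so (2) follows.

Under an invariant measure on the dormant set, $\theta$ has Haar distribution. Given $\theta$, the restriction of $c$ is uniformly distributed, by invariance under $L$. This gives uniqueness in (3). By~\eqref{eq:sparse} and the Borel--Cantelli lemma, for almost every $\theta$ each position lies in only finitely many marker intervals. For such $\theta$ and any $c$, letting all sufficiently large tiles around each site carry the blocks $z_n$ defines a dormant point. The image of Haar measure on $\Theta\times(\IZ/2)^\IZ$ is the measure $\nu$.

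Finally, by (B2) and (B3), a tile over a non-marker interval has amplitude at most that of the next larger tile. Hence:
\begin{equation}\label{eq:live}
\parbox{0.8\textwidth}{In a dormant point, every tile of positive amplitude lies over marked positions.}
\end{equation}
So $\nu(K)$ is at most the probability that $0$ is marked, which is at most $1/100$.
\end{proof}

\begin{prop}\label{etale}
Let $\CR$ be the set of pairs $((i,h),x)\in G\ltimes X$ such that either $x$ is not dormant or $h$ is supported on the marked positions of $x$. Then $\CR$ is an open principal subgroupoid of $G\ltimes X$ with unit space $X$ and the same orbits as $G$.
\end{prop}

\begin{proof}
The marked positions of $(i,h)x$ are those of $x$, shifted by $-i$. Hence $\CR$ is closed under products and inverses. By~\ref{dormant}, each left coset of the stabilizer of $x$ contains exactly one $g$ with $(g,x)\in\CR$. So $\CR$ is principal and has the same orbits as $G$.

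To see that $\CR$ is open, let $((i,h),x)\in\CR$. If $x$ is dormant, then $h$ is supported on marked positions, and this is an open condition on $x$. Otherwise choose $n$ with $\lambda_n(x)>0$ such that $h$ is supported in the $n$-interval $J$ containing $0$. Every $x'$ near $x$ has $J$ as an $n$-interval and satisfies $\lambda_n(x')>0$. If such an $x'$ is dormant, then $J$ is marked by~\eqref{eq:live}. In either case $((i,h),x')\in\CR$.
\end{proof}

As an open subgroupoid of $G\ltimes X$, the groupoid $\CR$ is Hausdorff, \'etale and amenable. It is minimal by~\ref{minimal}. Thus $\Cst(\CR)$ is a simple nuclear unital subalgebra of $\CC(X)\rtimes G$ in which $\CC(X)$ is a \cstar-diagonal; see~\cite{Ren80,Ren08}. The action of $G$ is minimal and has a free orbit, so it is topologically free. Hence $\CC(X)\rtimes G$ is simple as well~\cite{AS}.

\begin{rem}
Large stabilizers can make entropy vanish for a trivial reason, namely that a F{\o}lner set has far more elements than the corresponding piece of an orbit. This is not what happens in~\ref{entropy}. An $n$-tile of positive amplitude corresponds to $|F_n|$ distinct points of $X$, and all other $n$-tiles carry the single block $z_n$. So the estimate also holds when the complexity of tiles is measured per point of the orbit.
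\end{rem}

\section{Equivariant families of blocks}\label{sec:families}

In this section we fix $n$ and map a manifold as in~\ref{BU} into $\CB_n$.

\begin{nota}\label{manifold}
Let $P\subset I_n$ be the set of unmarked positions, and put
\[
E=L_P,\qquad T=L_{I_n\setminus P},\qquad q=\ell_n|T|.
\]
The group $E$ acts freely on $F_n$ by right multiplication, with $q$ orbits. So the real functions on $F_n$ form $q$ copies of the regular representation of $E$.

The \emph{type} of $i\in P$ is the largest $j\leq n$ such that $\ell_j$ divides $i$. Order $P$ linearly so that the type is nondecreasing. Write $E=E_{\leq j}\oplus E_{>j}$ according to the types of the lamps. If $i$ has type $j$, let $W_i$ consist of $r_jq$ copies of each character with leading index $i$. Let $W$ and $M$ be as in~\ref{BU}.

Let $M_j$ be the product of the factors of $M$ indexed by positions of type at most $j$. Then $E_{>j}$ acts trivially on $M_j$, the group $E_{\leq j}$ acts freely, and
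\begin{equation}\label{eq:dimM}
\dim M_j\leq r_j\,q\,|E_{\leq j}| .
\end{equation}
\end{nota}

Call a $j$-interval in $I_n$ \emph{variable} if it is not contained in a blank or marker interval of any level. In particular $I_n$ is variable. A tile in $F_n$ is variable if its interval is. The first position of a variable $j$-interval is unmarked and has type exactly $j$. Its other unmarked positions have smaller type.

The following is the key lemma. Its point is that the dimensions $N_j$ were fixed independently of $n$.

\begin{lemma}\label{key}
There is a continuous $E$-equivariant map $\Psi:M\to\CB_n$ with the following property. For every $\omega\in M$ and $j\leq n$, the variable $j$-tiles that have amplitude $1$ in $\Psi(\omega)$ cover at least $\frac{98}{100}|F_n|$ sites.
\end{lemma}

\begin{proof}
Fix $j\leq n$. Let $\Omega_j$ be the set of pairs $(i,\bar h)$, where $i$ lies in a variable $j$-interval $J$ and $\bar h\in L_{I_n}/(L_J+E_{>j})$. Let $V_j=(\IR^{N_j})^{\Omega_j}$. We regard $v\in V_j$ as the function
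\[
\eta(i,h)=(-1)^{h_i}\,v_{i,\bar h}
\]
on the union of the variable $j$-tiles. Translation by $E$ preserves $V_j$ and permutes the vectors $v_{i,\bar h}$ up to sign. The subgroup $E_{>j}$ acts trivially, since a variable $j$-interval contains no position of type greater than $j$.

Consider the set of those $v\in V_j$ for which more than $\dim M_j/N_j$ of the vectors $v_{i,\bar h}$ vanish. It is invariant, and it is a finite union of subspaces of codimension greater than $\dim M_j$. Equivariant maps $M_j\to V_j$ are sections of a vector bundle over the manifold $M_j/E_{\leq j}$. By transversality, there is a continuous equivariant map
\[
\eta_j:M_j\to V_j
\]
avoiding this set. By compactness we may multiply $\eta_j$ by a constant so that, at every point of $M_j$, at most $\dim M_j/N_j$ of the vectors have norm less than $1$. We regard $\eta_j$ as a map on $M$.

Given $\omega\in M$, call a variable $j$-tile \emph{bad} if $\|\eta_j(\omega)\|<1$ somewhere on it. Each element of $\Omega_j$ belongs to $|E_{>j}|$ tiles. By~\eqref{eq:dimM}, \eqref{eq:constants} and the equation $|F_n|=q|E|$, the number of sites in bad $j$-tiles is at most
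\begin{equation}\label{eq:bad}
\frac{r_j\,q\,|E_{\leq j}|}{N_j}\cdot|E_{>j}|\cdot|F_j|=\frac{2^{-j-1}}{100}\,|F_n| .
\end{equation}

We now define $\Psi(\omega)=(\xi_0,\dots,\xi_n)$. For a variable $j$-tile $Q$, let $Q=Q_j\subset\dots\subset Q_n=F_n$ be the tiles containing it. They are all variable. Put
\[
\lambda_Q=\min\Bigl(1,\ \min_{j\leq k\leq n}\ \min_{\gamma\in Q_k}\|\eta_k(\omega)(\gamma)\|\Bigr),
\]
and on $Q$ put
\[
\xi_j=\lambda_Q\,\frac{\eta_j(\omega)}{\|\eta_j(\omega)\|},
\]
interpreted as zero if $\lambda_Q=0$. This is continuous in $\omega$. All other values of $\xi_j$ are prescribed by (B2), applied to the largest blank or marker interval containing the $j$-interval in question. The construction is $E$-equivariant.

We check by induction on $j$ that each variable $j$-tile $Q$ carries a block. Conditions (B1) and (B2) hold by construction, and so does the inequality between amplitudes in (B3). For the equality in (B3), let $a$ be the first position of $Q$. It has type $j$, so $s_a\in E_{>k}$ for every $k<j$. Hence the functions $\eta_k(\omega)$ with $k<j$ are invariant under $s_a$. Translation by $s_a$ also preserves $Q$ and the larger tiles containing it. So it preserves $\xi_0,\dots,\xi_{j-1}$ on $Q$, as required. Thus $\Psi(\omega)\in\CB_n$.

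At least $\frac{99}{100}|F_n|$ sites lie in variable tiles at every level. By~\eqref{eq:bad}, at most $\frac1{100}|F_n|$ sites lie in a bad tile at some level. For each of the remaining sites, every tile containing it is variable and has amplitude $1$.
\end{proof}

\section{Failure of the Rokhlin lemma and of $\CZ$-stability}\label{sec:failure}

Call a continuous function on $X$ \emph{local} if it is a continuous function of $\theta$ modulo some $\ell_j$ and of finitely many coordinates $\xi_j(\gamma)$. Local functions are dense in $\CC(X)$ by the Stone--Weierstrass theorem. If $\psi$ is local, there is $\rho$ with the following property for all large $n$. Suppose that $x$ extends $w\in\CB_n$, and that the position of $\gamma\in F_n$ has distance at least $\rho$ from the ends of $I_n$. Then $\psi(\gamma x)$ depends only on $w$, and does so continuously. We call such sites \emph{inner}, with $\rho$ chosen for the finitely many local functions and group elements under discussion. The inner sites form an $E$-invariant set whose proportion in $F_n$ tends to $1$.

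\begin{theorem}\label{collapse}
Let $j\geq0$ and let $\varphi:X\to\IR^{r_j}$ be continuous. Then there is an ergodic measure $\mu\in M_G(X)$ such that the closed set
\[
Z=\{x\in X\mid\lambda_j(x)=1\text{ and }\varphi(gsx)=\varphi(gx)\text{ for all }g\in G\}
\]
satisfies $\mu(Z)\geq\frac{98}{100\,\ell_j}$.
\end{theorem}

\begin{proof}
Let $D\subset G$ be finite and $\eps>0$. Put
\[
Z_{D,\eps}=\{x\mid\lambda_j(x)=1\text{ and }\|\varphi(gsx)-\varphi(gx)\|\leq2\eps\text{ for all }g\in D\}.
\]
Choose a local function $\psi:X\to\IR^{r_j}$ within $\eps$ of $\varphi$, and let $n$ be large. For $w\in\CB_n$ with extension $x$, define $\Phi(w):F_n\to\IR^{r_j}$ by $\Phi(w)(\gamma)=\psi(\gamma x)$ at inner sites and by zero elsewhere. Then $\Phi$ is continuous and $E$-equivariant, with values in $r_jq$ copies of the regular representation.

The sum of the isotypic components whose leading index has type at least $j$ embeds into $W$. By~\ref{BU}, there is $\omega\in M$ such that these components of $\Phi(w)$ vanish for $w=\Psi(\omega)$. Hence $\Phi(w)$ is invariant under every unmarked lamp of type at least $j$.

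Let $x$ extend $w$. Consider a site $\gamma=(i,h)$ at the first position of a variable $j$-tile of amplitude $1$. By~\ref{key}, there are at least $\frac{98}{100\ell_j}|F_n|$ such sites. For all but $o(|F_n|)$ of them, the sites $g\gamma$ with $g\in D$ are inner. Since $i$ has type $j$, equation~\eqref{eq:flip} then gives
\[
\psi(gs\gamma x)=\Phi(w)(g\gamma s_i)=\Phi(w)(g\gamma)=\psi(g\gamma x)\qquad(g\in D).
\]
So $\gamma x\in Z_{D,\eps}$.

As $n\to\infty$, any weak$^*$ limit point of the measures $|F_n|^{-1}\sum_{\gamma\in F_n}\delta_{\gamma x}$ is invariant. It gives mass at least $\frac{98}{100\ell_j}$ to the closed set $Z_{D,\eps}$. These sets decrease to $Z$, so a further limit gives an invariant measure with the same bound on $Z$. Now pass to a suitable ergodic component.
\end{proof}

\begin{cor}\label{no towers}
\begin{enumerate}
\item If $U$ is open and $U\cap sU=\emptyset$, then $\mu(K\setminus(U\cup sU))\geq\frac{98}{100}$ for some essentially free ergodic measure $\mu$.
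\item The action does not have the small boundary property.
\item There is no equivariant embedding of $X$ into $([0,1]^m)^G$, for any $m$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply~\ref{collapse} with $j=0$ and $\varphi=\dist(\cdot,X\setminus U)$. For $x\in Z$ we have $\varphi(x)=\varphi(sx)$. At least one of these numbers is zero, so both are. Thus $Z\subset K\setminus(U\cup sU)$. Since $\mu(K)\geq\frac{98}{100}$, we have $\mu\neq\nu$. So $\mu$ is essentially free by~\ref{dormant}.

(2) Suppose otherwise. Cover $K$ by open sets $V_1,\dots,V_p$ with $V_a\cap sV_a=\emptyset$ whose boundaries are null for all invariant measures. Put
\[
U=\bigcup_a\Bigl(V_a\setminus\bigcup_{b<a}\overline{V_b\cup sV_b}\Bigr).
\]
Then $U\cap sU=\emptyset$, and $K\setminus(U\cup sU)$ lies in the union of the boundaries of the sets $V_a$ and $sV_a$. This contradicts (1).

(3) A continuous equivariant map has the form $x\mapsto(\varphi(gx))_{g\in G}$ for some $\varphi:X\to[0,1]^m$. Choose $j$ with $r_j\geq m$, and take $x\in Z$ as in~\ref{collapse}. Then $x$ and $sx$ have the same image. They are distinct because $\lambda_j(x)=1$.
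\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\begin{rem}\label{groupoid URP}
The set $\{s\}\times K$ is a compact subset of $\CR$, by~\eqref{eq:live}. A uniform Rokhlin property for $\CR$ would provide open castles in $\CR$ such that, for every invariant measure, most of the pairs $(x,sx)$ with $x\in K$ lie in a common fibre of a tower. Then $x$ and $sx$ lie in different levels.

However, let $V_1,\dots,V_p$ be any pairwise disjoint open sets, and put $U=\bigcup_{a<b}(V_a\cap sV_b)$. Then $U\cap sU=\emptyset$, and $U\cup sU$ is the set of those $x$ for which $x$ and $sx$ lie in different members of the family. So~\ref{no towers}(1) excludes such castles.
\end{rem}

\begin{rem}
Meyerovitch's dynamical dimension vanishes exactly for actions with the small boundary property, and it equals mean dimension under the uniform Rokhlin property~\cite[Theorems 5.1 and 9.2]{Mey}. By~\ref{entropy} and~\ref{no towers}(2), the two invariants differ for our minimal action.
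\end{rem}

We turn to Theorem~\ref{thmB}. Put $p_\pm=\frac12(1\pm u_s)$. These projections commute with the function $\lambda_0$, so
\[
a=\lambda_0\,p_+\quad\text{and}\quad b=\lambda_0\,p_-
\]
are positive. By~\eqref{eq:live}, we have $(s,x)\in\CR$ whenever $\lambda_0(x)>0$. Hence $a,b\in\Cst(\CR)$.

\begin{theorem}\label{perforation}
There is $k\geq1$ with $k[a]=k[b]$ in the Cuntz semigroup of $\Cst(\CR)$. On the other hand, $a$ is not Cuntz subequivalent to $b\oplus b$ over $\CC(X)\rtimes G$. Consequently neither algebra has almost unperforated Cuntz semigroup.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_{N_0}\in\CC(X)$ be the components of the map $(\theta,\xi)\mapsto\xi_0(1)$. They anticommute with $u_s$, and $\sum_lf_l^2=\lambda_0^2$. Choose pairwise anticommuting self-adjoint unitaries $\kappa_1,\dots,\kappa_{N_0}$ in some matrix algebra $M_k(\IC)$. The element
\[
y=\sum_l\kappa_l\otimes f_l\,p_+\ \in\ M_k(\IC)\otimes\Cst(\CR)
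\]
satisfies $y^*y=1\otimes a^2$ and $yy^*=1\otimes b^2$. So $k[a]=k[b]$, and therefore $(k+1)[a]\leq k\cdot2[b]$. It remains to prove the second assertion.

Suppose that $a\precsim b\oplus b$. Then there are $v_1,v_2\in\CC(X)\rtimes G$ with
\begin{equation}\label{eq:witness}
\|v_1^*bv_1+v_2^*bv_2-a\|<\tfrac14 .
\end{equation}
We may assume that $v_1$ and $v_2$ are finite sums $\sum_g\psi_gu_g$ with local coefficients. For $x\in X$, let $\pi_x$ be the representation on $\ell^2(G)$ given by $\pi_x(\psi)\delta_\gamma=\psi(\gamma x)\delta_\gamma$ and $\pi_x(u_g)\delta_\gamma=\delta_{g\gamma}$.

Take $n$ so large that at least $\frac{99}{100}$ of the sites of $F_n$ are inner, and use the notation of~\ref{manifold}. Let $C\cong\IR^q$ be the space of $E$-invariant real functions on $F_n$. Let $Y$ be the real representation of $E$ given by
\[
Y=\{\eta:F_n\to\IC^2\mid\eta(i,h+s_i)=-\eta(i,h)\text{ for all }(i,h)\in F_n\}.
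\]
For $\omega\in M$, choose an extension $x$ of $\Psi(\omega)$. For $\beta\in C$, define $\zeta\in\ell^2(G)$ by
\[
\zeta(\gamma)=\bigl(\lambda_0(\gamma x)-\tfrac12\bigr)_+\,\beta(\gamma)
\]
at inner sites and by zero elsewhere. Put
\[
A_\omega\beta=\bigl(\pi_x(p_-v_1)\zeta,\ \pi_x(p_-v_2)\zeta\bigr).
\]
This function is supported in $F_n$, and it belongs to $Y$ by~\eqref{eq:flip}. It does not depend on the choice of extension. Thus $A_\omega:C\to Y$ is linear and depends continuously on $\omega$. Right translation by $e\in E$ intertwines $\pi_x$ and $\pi_{ex}$, so $A_{e\omega}\beta=e\cdot A_\omega\beta$.

We have $u_s\zeta=\zeta$ at unmarked positions. To have this everywhere, we replace $C$ by its subspace of functions supported on unmarked positions, which has dimension at least $\frac{99}{100}q$. Then $\pi_x(p_+)\zeta=\zeta$, and $\lambda_0(\gamma x)>\frac12$ on the support of $\zeta$. Since $b\leq p_-$, estimate~\eqref{eq:witness} gives
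\[
\|A_\omega\beta\|^2\geq\langle\pi_x(a)\zeta,\zeta\rangle-\tfrac14\|\zeta\|^2\geq\tfrac14\|\zeta\|^2 .
\]
By~\ref{key}, at least $\frac{97}{100}q$ of the $E$-orbits in $F_n$ contain an inner site with $\lambda_0(\gamma x)=1$. Every element of $\ker A_\omega$ vanishes on these orbits. So $\ker A_\omega$ lies in a coordinate subspace of $C$ of dimension at most $\frac3{100}q$.

There are only finitely many coordinate subspaces. A generic subspace $C_0\subset C$ of dimension $\lceil q/2\rceil$ therefore meets all those of dimension at most $\frac3{100}q$ trivially. Then $A_\omega$ is injective on $C_0$ for every $\omega$. Hence the bundle $M\times_EY$ has at least $q/2$ everywhere independent sections. Its Stiefel--Whitney classes thus vanish in degrees greater than $\dim Y-q/2$.

Write $Y=Y^E\oplus Y'$, where $Y'$ has no trivial summand. An $E$-invariant element of $Y$ vanishes at every unmarked position, so $\dim Y^E\leq\frac4{100}q$. Each character occurs in $Y$ at most $4q=r_0q$ times, so $Y'$ embeds into $W$. By~\ref{BU}, the Stiefel--Whitney class of $M\times_EY$ in degree
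\[
\dim Y'\geq\dim Y-\tfrac4{100}q>\dim Y-\tfrac q2
\]
is nonzero. This is a contradiction.
\end{proof}

Together with the facts recalled in Section~\ref{sec:prelim} and after~\ref{etale}, this proves Theorem~\ref{thmB}.

\section{Actions with finite Rokhlin dimension}\label{sec:positive}

From now on, $G$ is any countably infinite amenable group acting on a compact metrizable space $X$. We work with the following condition. It resembles Kerr's $m$-almost finiteness~\cite{Kerr}, but places no restriction on the diameters of the levels.

\begin{defi}
Let $d\geq0$. The action has \emph{$d$-coloured castles} if, for every finite set $D\subset G$ and $\eps>0$, the space $X$ is covered by $d+1$ open castles with $(D,\eps)$-invariant shapes.
\end{defi}

\begin{lemma}\label{coloured}
If $G$ is residually finite and the action has Rokhlin dimension at most $d$, then it has $d$-coloured castles.
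\end{lemma}

\begin{proof}
By a theorem of Weiss~\cite{Wei}, some finite-index normal subgroup $H$ has a $(D,\eps)$-invariant transversal $S$. Put $t=1/(4(d+1)|S|)$. By~\cite[Proposition 4.5]{SWZ}, there are positive contractions $f^{(l)}_{\bar g}\in\CC(X)$, for $0\leq l\leq d$ and $\bar g\in G/H$, with the following properties up to an error less than $t^2$:
\begin{itemize}
\item they sum to $1$;
\item those with the same index $l$ are pairwise orthogonal;
\item $f^{(l)}_{\bar g}(x)=f^{(l)}_{\bar1}(g^{-1}x)$ for all $g\in S$ and $x\in X$.
\end{itemize}
Put $V_l=\{f^{(l)}_{\bar1}>2t\}$. For $g\in S$ we have $f^{(l)}_{\bar g}>t$ on $gV_l$, so $(V_l,S)$ is a tower. At each point some $f^{(l)}_{\bar g}$ exceeds $3t$, so these $d+1$ towers cover $X$.
\end{proof}

\begin{prop}\label{URP}
An action with $d$-coloured castles has the uniform Rokhlin property.
\end{prop}

\begin{proof}
We use the Ornstein--Weiss quasitiling theorem~\cite{OW} in the following form. For all $D$ and $\eps>0$ there is a finite family $\CT$ of $(D,\eps)$-invariant sets such that every sufficiently invariant set $S$ contains disjoint right translates of members of $\CT$ covering at least $(1-\eps)|S|$ elements.

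Given $D$ and $\eps$, put $D_{d+1}=D$. For $l=d,\dots,0$, choose such a family $\CT_l$ for $(D_{l+1},\eps)$, and put $D_l=D_{l+1}\cup\bigcup_{T\in\CT_l}TT^{-1}$. Let $R$ be the largest size of a member of any $\CT_l$. Cover $X$ by $d+1$ open castles whose shapes are invariant enough to be quasitiled by each $\CT_l$ and have size at least $R|D_0|/\eps$. For each tower $(V,S)$ choose a continuous function $y_V:X\to[0,1]$ with compact support in $V$, in such a way that the sets $S\cdot\{y_V=1\}$ still cover $X$.

Let $(V,S)$ belong to the $l$-th castle, and let $T_1c_1,\dots,T_pc_p\subset S$ be a quasitiling from $\CT_l$. Replace $(V,S)$ by the towers
\[
\bigl(c_i\cdot\{y_V>\tfrac i{p+1}\},\ T_i\bigr),\qquad i=1,\dots,p.
\]
Let $O_l$ be the union of the levels of the resulting castle, and fix $\mu\in M_G(X)$. The complement of $\bigcup_lO_l$ has measure at most $(d+1)\eps$. For each $V$, the sets $\{y_V=\frac i{p+1}\}$ are disjoint subsets of $V$. Hence
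\[
\mu(\overline{O_l}\setminus O_l)\leq R\sum_V\mu(V)\leq\eps/|D_0|,
\]
where $V$ runs over the bases of the original $l$-th castle. Invariance of the shapes gives $\mu(D_{l+1}O_l\setminus O_l)\leq\eps$. Therefore $\mu(D_{l+1}\overline{O_l}\setminus O_l)\leq2\eps$.

From each new tower of colour $l$, with shape $T$, remove the base points $x$ for which $Tx$ meets $\overline{O_k}$ for some $k<l$. The remaining towers form a single open castle with $(D,\eps)$-invariant shapes. Suppose that a point of $\bigcup_lO_l$ is no longer covered, and let $l$ be the least index such that it lies in $O_l$. Then it lies in $D_{k+1}\overline{O_k}\setminus O_k$ for some $k<l$. So the complement of the castle has measure at most $3(d+1)\eps$.
\end{proof}

\begin{prop}\label{COS}
An action with $d$-coloured castles has Cuntz comparison of open sets, with constants $\kappa=1$ and $m=d+1$.
\end{prop}

\begin{proof}
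Suppose that $\mu(O)<\mu(O')$ for all $\mu\in M_G(X)$. Let $\eps>0$, and let $A\subset O$ be the closed support of $h=(\varphi_O-\eps)_+$. Choose a continuous function $f$ with $1_A\leq f\leq1_O$. By compactness of $M_G(X)$, there is a continuous function $f'$ with $0\leq f'\leq1_{O'}$ and $\int f\,d\mu<\int f'\,d\mu$ for all $\mu\in M_G(X)$. Then
\[
\sum_{g\in S}f(gx)<\sum_{g\in S}f'(gx)\qquad(x\in X)
\]
for every sufficiently invariant set $S$. Cover $X$ by $d+1$ open castles with such shapes. Write $h=h_0+\dots+h_d$, where $h_l\geq0$ has compact support in the $l$-th castle. It suffices to show that $h_l\precsim f'$ for each $l$.

Let $(V,S)$ be a tower of the $l$-th castle, with $S=\{g_1,\dots,g_p\}$. It generates a copy of $M_p(\CC_0(V))$ in the crossed product. For $x\in V$ put
\[
P_i=\sum_{k\leq i}f(g_kx),\qquad Q_j=\sum_{k\leq j}f'(g_kx),
\]
and let $v_{ji}(x)$ be the length of $[P_{i-1},P_i]\cap[Q_{j-1},Q_j]$. The matrix $v(x)$ depends continuously on $x$.

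Let $\zeta\in\IC^p$ be nonzero and supported on $\{i\mid g_ix\in A\}$. Let $i$ be the largest index with $\zeta_i\neq0$, and choose $j$ with $Q_{j-1}<P_i\leq Q_j$. Then $f'(g_jx)>0$. Since $P_i-P_{i-1}=1\geq Q_j-Q_{j-1}$, we also have $Q_{j-1}\geq P_{i-1}$. Hence
\[
(v(x)\zeta)_j=(P_i-Q_{j-1})\,\zeta_i\neq0 .
\]
By compactness, $v^*f'v$ is bounded below on such vectors, uniformly for $x$ in a compact subset of $V$. Summing over the pairwise disjoint towers of the castle, we obtain an element $y=vh_l^{1/2}$ of the crossed product with $y^*f'y\geq th_l$ for some $t>0$. So $h_l\precsim f'$.
\end{proof}

By~\ref{coloured}, the following contains Theorem~\ref{thmC}.

\begin{theorem}\label{PT}
Let $G\curvearrowright X$ be a free minimal action with $d$-coloured castles for some $d$. Then $\rc(\CC(X)\rtimes G)=\frac12\mdim(X,G)$, and $\CC(X)\rtimes G$ has finite nuclear dimension if and only if $\mdim(X,G)=0$.
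\end{theorem}

\begin{proof}
By~\ref{URP} and~\ref{COS}, the action has the uniform Rokhlin property and Cuntz comparison of open sets. For free minimal actions with these two properties, the formula is~\cite[Theorem 1.2]{EN}, and mean dimension zero implies $\CZ$-stability by~\cite{Niu21}. Conversely, $\CZ$-stability implies that the radius of comparison is zero~\cite{Ror}. Finally, $\CZ$-stability is equivalent to finite nuclear dimension.
\end{proof}

\end{document}
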